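# A nonnegative coupling does not suffice to control two heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two heat equations in cascade, with a nonnegative coupling, are known to be null controllable by one control in every time if the control and coupling regions meet, or if both satisfy the geometric control condition. We show that these geometric hypotheses cannot simply be dropped. On a bounded convex domain of ℝ⁸ there are smooth nonnegative couplings, positive on an open set, for which small-time null controllability fails. For boundary control it can fail with a coupling arbitrarily close to 1. In contrast, the indicator of a convex polytope inside a smooth domain gives null controllability in every time, from every open set.

## 1. The problem and the results

Let $\Omega$ be a bounded domain, $\omega\subset\Omega$ a nonempty open set, and $q\in L^\infty(\Omega)$. Consider
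$$
\partial_tu-\Delta u=1_\omega h,\qquad \partial_tv-\Delta v=q(x)u,\qquad u=v=0\ \text{ on }\partial\Omega. \tag{1}
$$
The system is *null controllable in time $T$* if all $L^2$ data can be driven to $u(T)=v(T)=0$ by an $L^2$ control $h$. In the boundary version the first equation has no source, and $u=1_\Gamma h$ on $\partial\Omega$.

**Problem.** Suppose that $q\ge0$, and that $q\ge c>0$ on a nonempty open set $\mathcal O$. Is (1) null controllable in every time, whatever the positions of $\mathcal O$ and of the control region?

### Known results

* If $\omega\cap\mathcal O\neq\emptyset$, the answer is yes, by Carleman estimates with one observed component. See de Teresa [19], Cristofol–Gaitan–Ramoul [10], González-Burgos–de Teresa [13] and the survey [3].
* For disjoint regions and $q=1_{\mathcal O}$, Kavian and de Teresa [14] proved unique continuation, which gives approximate controllability.
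* Rosier and de Teresa [18] proved null controllability for disjoint regions in dimension one.
* In higher dimension the best general result is due to Alabau-Boussouira [1, Theorem 2.2], following her work with Léautaud [2]. It gives a positive answer, for internal and boundary control, when both regions satisfy the geometric control condition for waves. Systems with a tensor-product structure have also been treated [9].
* Positive minimal times for (1) are known in dimension one [5, 8, 15]. They require $q$ to change sign.

A single heat equation needs no geometric condition. To my knowledge it has remained open whether the same holds for (1) under the sign condition.

### New results

Fix $0<\rho<1$ and a nondegenerate compact interval $I\subset(\rho,1)$. Put
$$Q=(0,\pi)^6,\qquad \mathcal A=\{\alpha\in(1,2)^6:\alpha_4=\alpha_5=\alpha_6\}.$$
We work on $\Omega=G\times Q$, with $G\subset\mathbb R^2$ and $\Delta=\Delta_x+\sum_i\alpha_i\partial_{w_i}^2$. After rescaling $w$, this is the ordinary Laplacian on $G\times\prod_i(0,\pi/\sqrt{\alpha_i})\subset\mathbb R^8$. There are two settings.

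* **(I)** $G$ is the unit disc, and the control acts in $\omega=\{|x|<\rho\}\times Q$.
* **(B)** $G=\{\rho<|x|<1\}$, and the control acts on $\Gamma=\{|x|=\rho\}\times Q$.

Let $\mathcal X$ be the Fréchet space of real $C^\infty$ functions $g(r,w)$ that vanish for $r\notin I$ and are even and $2\pi$-periodic in each $w_i$.

**Theorem 1.** *There is $T_0=T_0(\rho,I)>0$ with the following property. Let $q_0\in L^\infty(0,1)$ be real and vanish on $(0,\rho)$. For all $(\alpha,g)$ in a dense $G_\delta$ subset of $\mathcal A\times\mathcal X$, the system with*
$$q=q_0(|x|)+g(|x|,w)$$
*is not null controllable in any time $T\le T_0$, in either setting.*

In (I), take $q_0\ge0$ smooth and equal to 1 on $I$, and take $g$ small. This answers the Problem negatively. In (B), take $q_0=1$ on $(\rho,1)$; then $q$ can be arbitrarily close to 1 in $C^\infty$.

Products with intervals give examples in all dimensions $\ge8$. Odd reflection in $w$ gives examples on the smooth flat manifolds $G\times\mathbb T^6$. The theorem does not decide dimensions 2 to 7, or controllability in large time.

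**Theorem 2.** *Let $\Omega\subset\mathbb R^N$, $N\geq2$, be a smooth bounded domain, and let $\mathcal O\Subset\Omega$ be a nonempty open convex polytope. Then (1) with $q=1_{\mathcal O}$ is null controllable in every time $T>0$, from every nonempty open set $\omega$.*

### Method

The proof of Theorem 1 resembles one step of [10]. There, a change of the coupling coefficient is treated as a source, equal to that change times a known solution. It is then recovered from one observed component, provided the known solution is not small.

For Theorem 1 we solve a similar inverse problem with prescribed data: we find a tiny change of $q$ that almost erases the observation of a chosen solution. We invert explicitly on finitely many modes, instead of using a Carleman estimate. The chosen solution has two parts that dominate in different places, as in the non-uniqueness examples of Pliś and Cohen. Eigenvalue condensation as an obstruction to control appears in [4].

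For Theorem 2 we use the other step of [10], which recovers the unobserved component from the equation of the observed one. We carry it out on Taylor coefficients at an edge of $\mathcal O$, inspired by corner scattering [7, 11].

## 2. Reduction of Theorem 1

The time-reversed adjoint system is
$$
\partial_ty-\Delta y=0,\qquad \partial_tz-\Delta z=qy,\qquad y=z=0\ \text{ on }\partial\Omega. \tag{2}
$$
Put $\mathcal Bz=z|_\omega$ for internal control and $\mathcal Bz=\partial_\nu z|_\Gamma$ for boundary control. By standard duality, null controllability in time $T$ implies
$$
\|y(T)\|_{L^2}+\|z(T)\|_{L^2}\le C\|\mathcal Bz\|_{L^2(0,T;L^2)} \tag{3}
$$
for all real or complex solutions. For internal control the converse also holds.

Call $\alpha^0\in\mathcal A$ *rational* if $\alpha_i^0=\alpha_4^0m_i/D$ for $i=1,2,3$, where the $m_i$ are integers, $D$ is an odd prime and $D\nmid m_3$. Rational points are dense in $\mathcal A$.

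Put
$$e_k(w)=\prod_i\sin(k_iw_i),\qquad c_p(w)=\prod_i\cos(p_iw_i).$$
A *cosine polynomial* is a finite sum $\sum_pq_p(r)c_p(w)$, with real bounded coefficients $q_p$ vanishing for $r<\rho$.

**Proposition 3.** *There is $T_0=T_0(\rho,I)>0$ such that the following holds in each setting. For every rational $\alpha^0$ and every cosine polynomial $q$, there are $\alpha^{(\ell)}\to\alpha^0$ in $\mathcal A$, $g_\ell\to0$ in $\mathcal X$, and solutions of (2) for $(\alpha^{(\ell)},q+g_\ell)$, with $H^1_0$ data, such that*
$$\frac{\|\mathcal Bz_\ell\|_{L^2(0,T_0;L^2)}}{\|y_\ell(T_0)\|_{L^2}}\longrightarrow0 .$$

*Proof of Theorem 1.* Let $U_j$ be the set of $(\alpha,g)$ for which some solution with $H^1_0$ data satisfies $\|y(T_0)\|>j\|\mathcal Bz\|$.

For fixed data, the solution depends continuously on $(\alpha,g)$ in $L^2(0,T_0;H^2)\cap H^1(0,T_0;L^2)$. This is maximal regularity, which holds here by odd reflection in $w$. So $U_j$ is open. It is dense by Proposition 3, since Fourier partial sums converge in $\mathcal X$.

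By Baire's theorem, $\bigcap_jU_j$ is a dense $G_\delta$. On it, (3) fails at $T_0$. Controllability in a shorter time would imply controllability in time $T_0$. ∎

## 3. Proof of Proposition 3

Let $\ell\to\infty$ through the integers. For a small $\eta>0$, put
$$n=\lfloor\eta\ell\rfloor,\qquad \varepsilon=e^{-n}.$$

**Convention.** The constants $c$, $C$ and those in $O(\cdot)$ depend only on $\rho$ and $I$. So do all smallness conditions on $\eta$. Other dependence is shown by a subscript. The threshold for "$\ell$ large" may depend on everything. We write $\mathbb N=\{1,2,\dots\}$ and $|k|_\alpha^2=\sum\alpha_ik_i^2$.

### 3.1. Two radial eigenfunctions

Choose $\beta>0$ so that $E_*=1+100\beta^2$ satisfies $\sqrt{E_*}\max I<1$. Put
$$X_1=(1,2),\qquad X_2=(3,1),\qquad P=X_1+X_2=(4,3).$$
Sign vectors $\sigma$ act coordinatewise. For $a\in\{1,2\}$ and $\sigma\in\{\pm1\}^2$, define
$$E_a=E_*-\beta^2|X_a|^2,\qquad E_{a,\sigma}=E_*-\beta^2|X_a+\sigma P|^2 .$$
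All these numbers lie in $[1+35\beta^2,1+95\beta^2]$. Since $X_1\cdot\sigma P\in\{\pm2,\pm10\}$ and $X_2\cdot\sigma P\in\{\pm9,\pm15\}$,
$$E_{1,\sigma}-E_1\ne E_{2,\sigma'}-E_2\quad\text{for all }\sigma,\sigma'. \tag{4}$$

Let $s(E,r)=\sqrt{r^{-2}-E}$. For $\{a,b\}=\{1,2\}$, put
$$\nu_{b,\sigma}(r)=s(E_b,r)-s(E_a,r)-s(E_{b,\sigma},r),\qquad \tau_{b,\sigma}(r)=r^{-2}-\nu_{b,\sigma}(r)^2 .$$
The function $\tau_{b,\sigma}$ is analytic on $(0,E_*^{-1/2})$ and tends to $E_{b,\sigma}-E_b+E_a$ as $r\to0$. By (4), we can choose distinct interior points $r_1,r_2$ of $I$ such that
$$\tau_{b,\sigma}(r_j)\ne E_{a,\sigma'}\quad\text{for } a\ne b\text{ and all }j,\sigma,\sigma'. \tag{5}$$

Let $\xi(x)=\operatorname{arcosh}(1/x)-\sqrt{1-x^2}$ for $0<x\le1$, and $\xi(x)=0$ for $x\ge1$. This function is locally Lipschitz. Set
$$S_a(r)=d_a-\xi(\sqrt{E_a}\,r).$$
On $I$ we have $S_a'=s(E_a,\cdot)$, so $S_1-S_2$ is strictly monotone there. Exchanging $r_1$ and $r_2$ if necessary, we can choose the constants $d_1,d_2$ so that
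$$S_b(r_b)-S_a(r_b)=c_*>0\qquad(a\neq b). \tag{6}$$

We use the following uniform asymptotics of Debye and Olver [17, Chapters 10–11].

**(A1)** In a complex neighbourhood of any compact subset of $(0,1)$,
$$J_\ell(\ell x)\sim\frac{e^{-\ell\xi(x)}}{\sqrt{2\pi\ell}\,(1-x^2)^{1/4}},\qquad Y_\ell(\ell x)\sim\frac{-2e^{\ell\xi(x)}}{\sqrt{2\pi\ell}\,(1-x^2)^{1/4}}.$$

**(A2)** On compact subsets of $(0,\infty)$, $|J_\ell(\ell x)|\le Ce^{-\ell\xi(x)}$ and $|Y_\ell(\ell x)|\le Ce^{\ell\xi(x)}$.

**(A3)** On compact subsets of $(1,\infty)$, with $\Theta=\ell\big(\sqrt{x^2-1}-\arccos(1/x)\big)-\pi/4$,
$$J_\ell(\ell x)=\sqrt{\tfrac2{\pi\ell}}\,\frac{\cos\Theta+o(1)}{(x^2-1)^{1/4}},\qquad J_\ell'(\ell x)=-\sqrt{\tfrac2{\pi\ell}}\,\frac{(x^2-1)^{1/4}}{x}\big(\sin\Theta+o(1)\big).$$

Let $L=-\partial_r^2-r^{-1}\partial_r+\ell^2r^{-2}$. Define
$$\varphi_a(r)=e^{\ell d_a}\big[J_\ell(\sqrt{\Lambda_a}\,r)-\gamma_aY_\ell(\sqrt{\Lambda_a}\,r)\big],$$
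where $\gamma_a=0$ in (I) and $\gamma_a=(J_\ell/Y_\ell)(\sqrt{\Lambda_a}\,\rho)$ in (B). By (A1), $\gamma_a$ is exponentially small. So (A3) and the intermediate value theorem give
$$\Lambda_a=\ell^2E_a+O(\ell)\quad\text{with}\quad\varphi_a(1)=0.$$
In polar coordinates $(r,\vartheta)$, the function $\varphi_a(r)e^{i\ell\vartheta}$ is then a Dirichlet eigenfunction of $G$, with eigenvalue $\Lambda_a$. Since $\xi$ decreases, (A1) and (A2) give
$$|\varphi_a|\le Ce^{\ell S_a}\ \text{ on }[\rho,1],\qquad \varphi_a\sim e^{\ell d_a}J_\ell(\sqrt{\Lambda_a}\,r)\ \text{ on fixed complex discs about }r_1,r_2. \tag{7}$$

We also need
$$\psi_\Lambda(r)=J_\ell(\sqrt\Lambda)\,Y_\ell(\sqrt\Lambda\,r)-Y_\ell(\sqrt\Lambda)\,J_\ell(\sqrt\Lambda\,r).$$
It satisfies $L\psi_\Lambda=\Lambda\psi_\Lambda$, $\psi_\Lambda(1)=0$ and $\psi_\Lambda'(1)=2/\pi$.

### 3.2. A cluster of $2n$ eigenvalues

**Lemma 4.** *For large $\ell$ there are $\kappa_0=1+O(1/\ell)$ and disjoint sets $K_1,K_2\subset\mathbb N^6$, each consisting of $n$ points with distinct first coordinates, with the following properties. Let $\theta\in[\varepsilon,2\varepsilon]$ and $\alpha=\kappa_0\alpha^0+(\theta,0,\dots,0)$. For $k\in K_a$, the vector $\bar k=(\sqrt{\alpha_1}k_1,\sqrt{\alpha_2}k_2)$ satisfies*
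$$\bar k=\beta\ell(X_a+O(\eta)),\qquad|\bar k|^2=\beta^2\ell^2|X_a|^2+O(\ell),\qquad k_3,\dots,k_6=O(\sqrt\ell). \tag{8}$$
*Moreover,*
$$\lambda_k:=\Lambda_a+|k|_\alpha^2=\lambda_*+\theta k_1^2, \tag{9}$$
*where $\lambda_*=\ell^2E_*+O(\ell)$ does not depend on $a$, $k$ or $\theta$.*

*Proof.* Sums of three positive squares have density $5/6$. This follows from Legendre's theorem, because sums of two squares have density zero. Also, $m_3k_3^2$ takes $(D+1)/2$ values modulo $D$. Hence
$$\mathcal N=\{m_3k_3^2+D(k_4^2+k_5^2+k_6^2):k_i\in\mathbb N\}$$
has lower density at least $5/12$.

Fix $a$. Let $k_1$ run through $6n$ consecutive integers starting at $\lceil\beta\ell X_{a,1}/\sqrt{\alpha^0_1}\rceil$. For each, choose $k_2\in\mathbb N$ with
$$\alpha_1^0k_1^2+\alpha_2^0k_2^2=\beta^2\ell^2|X_a|^2+O(\ell).$$
The integers $m_1k_1^2+m_2k_2^2$ lie in an interval of length $H=\lceil CD\ell\rceil$.

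For large $\ell$, each of the $6n$ sets $m_1k_1^2+m_2k_2^2+(\mathcal N\cap[1,H])$ has at least $H/3$ elements. All of them lie in one set of $2H$ integers. So some integer belongs to at least $n$ of them.

This gives $n$ points $k$ with a common value $|k|^2_{\alpha^0}=N_a=\beta^2\ell^2|X_a|^2+O(\ell)$. They satisfy $\sum_{i\ge3}\alpha_i^0k_i^2\le 2H/D=O(\ell)$. Finally, take
$$\kappa_0=\frac{\Lambda_1-\Lambda_2}{N_2-N_1}.$$
Numerator and denominator both equal $5\beta^2\ell^2+O(\ell)$, and $\Lambda_1+\kappa_0N_1=\Lambda_2+\kappa_0N_2=:\lambda_*$. ∎

Note that the constants in Lemma 4 do not depend on $D$. Put $K=K_1\cup K_2$. Our solution of the first equation of (2) is
$$y=e^{i\ell\vartheta}\sum_{a=1,2}\ \sum_{k\in K_a}e^{-\lambda_kt}\varphi_a(r)e_k(w).$$
By orthogonality, (7) and (9),
$$\|y(T)\|\ge\exp(-E_*T\ell^2-C\ell)\qquad(0<T\le1). \tag{10}$$

### 3.3. The observation as a linear function of the coupling

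For any cosine polynomial $\tilde q$, write $\tilde qe_k=\sum_{j\in\mathbb N^6}\tilde q_{jk}(r)e_j$, a finite sum. Define
$$M_{jk}(\tilde q)=\int_\rho^1\tilde q_{jk}\,\varphi_a\,\psi_{\lambda_k-|j|_\alpha^2}\,r\,dr\quad(k\in K_a),\qquad \mu_j(t)=\sum_{k\in K}M_{jk}(\tilde q)e^{-\lambda_kt}.$$

**Lemma 5.** *There is $z$, with $z(0)\in H^1_0$, such that $(y,z)$ solves (2) with coupling $\tilde q$ and*
$$\|\mathcal Bz\|_{L^2(0,1;L^2)}\le C\sum_j(\ell^2+|j|^2)\|\mu_j\|_{C^1[0,1]}.$$

*Proof.* For $k\in K_a$, solve
$$(L+|j|_\alpha^2-\lambda_k)Z_{jk}=\tilde q_{jk}\varphi_a,\qquad Z_{jk}(\rho)=Z_{jk}'(\rho)=0,$$
and extend $Z_{jk}$ by zero to $r<\rho$. Green's formula gives $Z_{jk}(1)=\frac\pi2M_{jk}(\tilde q)$.

The function $z^\sharp=e^{i\ell\vartheta}\sum_{j,k}e^{-\lambda_kt}Z_{jk}e_j$ solves $(\partial_t-\Delta)z^\sharp=\tilde qy$, and $\mathcal Bz^\sharp=0$. It satisfies the Dirichlet condition except at $r=1$. There it equals
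$$z^\flat=\tfrac\pi2\chi_0(r)e^{i\ell\vartheta}\sum_j\mu_j(t)e_j,$$
where $\chi_0$ is a fixed smooth function that vanishes near $[0,\rho]$ and has $\chi_0(1)=1$.

Let $z^\circ$ solve $(\partial_t-\Delta)z^\circ=(\partial_t-\Delta)z^\flat$ with zero initial and boundary data. Put $z=z^\sharp-z^\flat+z^\circ$. Then $(y,z)$ solves (2) and $\mathcal Bz=\mathcal Bz^\circ$. Maximal regularity gives the bound. ∎

We will make all the $\mu_j$ extremely small by changing the entries $M_{jk}$ one at a time.

### 3.4. Choice of $\theta$

Let $\deg q$ be the largest frequency $p_i$ occurring in the given $q$. Put
$$R_a=\{j\in\mathbb N^6:\ |j-k|_\infty\le\deg q\text{ for some }k\in K_a\}.$$
For large $\ell$ the sets $R_1,R_2$ are disjoint. Each has $O_q(\ell)$ elements, and $M_{jk}(q)=0$ when $k\in K_a$ and $j\notin R_a$.

The correction will use the frequencies
$$\mathcal P=\{j+k:\ j\in R_a,\ k\in K_b,\ a\ne b\}\subset\mathbb N^6.$$
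For large $\ell$, every $p\in\mathcal P$ satisfies $\bar p=\beta\ell(P+O(\eta))$ and $p_3,\dots,p_6=O(\sqrt\ell)$, with constants independent of $q$.

We have
$$c_pe_k=2^{-6}\sum_{\sigma\in\{\pm1\}^6}e_{k+\sigma p}. \tag{11}$$
So for $k\in K_a$ the relevant spectral parameters are
$$\Lambda(k,\sigma,p):=\lambda_k-|k+\sigma p|_\alpha^2=\Lambda_a-|p|_\alpha^2-2\sum_i\alpha_i\sigma_ip_ik_i=\ell^2(E_{a,\sigma}+O(\eta)). \tag{12}$$
Here $E_{a,\sigma}$ uses only $\sigma_1,\sigma_2$. Let $\Sigma_a(p)$ be the set of these values, for $k\in K_a$ and all $\sigma$. It has at most $64n$ elements.

**Lemma 6.** *For large $\ell$, one can choose $\theta\in[\varepsilon,2\varepsilon]$ so that the following hold for all $p\in\mathcal P$, $a\in\{1,2\}$ and $\Lambda\in\Sigma_a(p)$.*

1. $|J_\ell(\sqrt\Lambda)|\ge\varepsilon^2$.
2. $\prod_{\Lambda'\in\Sigma_a(p)\setminus\{\Lambda\}}\ell^{-2}|\Lambda-\Lambda'|\ge(c\eta)^{64n}$.
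3. *For $k\in K_a$, the value $\Lambda(k,-\mathbf 1,p)$ is taken by no other pair in $K_a\times\{\pm1\}^6$.*

*Proof.* The number (12) is affine in $\theta$, with slope $-p_1(p_1+2\sigma_1k_1)$. This is a nonzero integer, because $P_1=4$ and $2X_{a,1}\in\{2,6\}$.

By (A3), the relevant values of $\sqrt\Lambda$ at which $|J_\ell|<\varepsilon^2$ form $O(\ell)$ intervals, and $|J_\ell'|\ge c\ell^{-1/2}$ on them. So each instance of statement 1 excludes a set of $\theta$ of measure $O(\ell^3\varepsilon^2)$.

Fix $a$ and $p$. Two values with different slopes are at least $\varepsilon^2$ apart, outside a set of $\theta$ of measure at most $2\varepsilon^2$. The total number of conditions is polynomial in $\ell$, so some $\theta\in[\varepsilon,2\varepsilon]$ meets them all.

Equal slopes force equal $k$ and equal $\sigma_1$. In that case the difference of the two values is an integer multiple of $\alpha_4/D$. Hence any two distinct elements of $\Sigma_a(p)$ are at least $\varepsilon^2$ apart. Also $\Lambda(k,-\mathbf1,p)>\Lambda(k,\sigma,p)$ for $\sigma\ne-\mathbf 1$, since all $p_ik_i>0$. This proves statements 1 and 3.

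For $k,k'\in K_a$, (8) gives $(\bar k-\bar k')\cdot(\bar k+\bar k')=O(\ell)$. Hence
$$\bar k_2-\bar k_2'=-\big(X_{a,1}/X_{a,2}+O(\eta)\big)(\bar k_1-\bar k_1')+O(1).$$
Since $4\pm3X_{a,1}/X_{a,2}\neq0$, (12) yields
$$|\Lambda(k,\sigma,p)-\Lambda(k',\sigma,p)|\ge c\ell|k_1-k_1'|-C\ell .$$
So at most $C_0(1+h/\ell)$ elements of $\Sigma_a(p)$ lie within distance $h$ of $\Lambda$.

The $m$-th nearest other element is therefore at distance at least $m\ell/(2C_0)$ when $m\ge2C_0$, and always at least $\varepsilon^2$. The product in statement 2 is thus at least
$$(\varepsilon/\ell)^{4C_0}\prod_{m=1}^{64n}\frac m{2C_0\ell}\ge(c\eta)^{64n}.$$
Here we used that every factor on the left is at most 1. ∎

Fix such a $\theta$. This fixes $\alpha=\alpha^{(\ell)}$, and $\alpha^{(\ell)}\to\alpha^0$.

### 3.5. Solving the inverse problem

Fix $p\in\mathcal P$ and $r_*\in\{r_1,r_2\}$. Write $\hat f=f/f(r_*)$. An *index* is a pair $(a,\Lambda)$ with $\Lambda\in\Sigma_a(p)$.

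**Lemma 7.** *If $\eta$ is small and $\ell$ is large, there are real smooth functions $f_{a,\Lambda}$, supported in $I$, such that for all indices*
$$\int f_{a,\Lambda}\,\hat\varphi_b\,\hat\psi_{\Lambda'}\,r\,dr=\begin{cases}1&\text{if }(b,\Lambda')=(a,\Lambda),\\0&\text{otherwise.}\end{cases}$$
*For $m\le n$ they satisfy $\|f_{a,\Lambda}\|_{C^m}\le C_m\ell^{m+1}(C/\eta)^{64n}$.*

*Proof.* **Local bounds.** We have $\varepsilon^{-2}\le e^{2\eta\ell}$. So for small $\eta$, Lemma 6(1), (A1) and (A2) give
$$\psi_\Lambda(r)\sim J_\ell(\sqrt\Lambda)\,Y_\ell(\sqrt\Lambda\,r) \tag{13}$$
on a fixed complex disc about $r_*$.

Let $\Lambda=\Lambda(k,\sigma,p)$ with $k\in K_a$. Expand the phases in (7) and (13) at $r_*$. For complex $|r-r_*|\le2\sqrt\eta$,
$$\big|\hat\varphi_a(r)e^{-\ell s(E_a,r_*)(r-r_*)}\big|,\quad\big|\hat\psi_\Lambda(r)e^{\ell s(E_{a,\sigma},r_*)(r-r_*)}\big|\ \in[C^{-n},C^n]. \tag{14}$$
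Indeed, the error in each exponent is $\ell\,O(\eta|r-r_*|+|r-r_*|^2)=O(n)$. Both $\hat\varphi_a$ and $\hat\psi_\Lambda$ are positive at the real points of this disc.

**An approximate dual family.** Take a smooth $\chi\ge0$, supported in $|r-r_*|\le\eta$, with
$$\int\chi\,r\,dr=1,\qquad|\chi^{(m)}|\le(C_1\ell)^{m+1}\quad(m\le1200n).$$
This is an Ehrenpreis cutoff: convolve $1201n$ normalized indicators of intervals of length $\eta/(1201n)$, then mollify and normalize.

Fix an index $(a,\Lambda)$, and let $b\ne a$. Below, $\tau_{b,\sigma}$ and $\nu_{b,\sigma}$ are evaluated at $r_*$. Define
$$F(E)=\prod_{\Lambda'\in\Sigma_a(p)\setminus\{\Lambda\}}\frac{E-\ell^{-2}\Lambda'}{\ell^{-2}(\Lambda-\Lambda')}\ \prod_{\sigma\in\{\pm1\}^2}\left(\frac{E-\tau_{b,\sigma}}{\ell^{-2}\Lambda-\tau_{b,\sigma}}\right)^{130n}.$$
This polynomial has degree at most $584n$ and bounded roots. By (5), (12) and Lemma 6(2), its leading coefficient has modulus at most $(C/\eta)^{64n}$. Put
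$$f^0_{a,\Lambda}=\hat\varphi_a^{-1}\,F(\ell^{-2}L)\chi .$$

**Size.** Let $N_M(f)=\max_{i\le M}(C_1\ell)^{-i}\|f^{(i)}\|_\infty$. On $I$, the $i$-th derivatives of $r^{-1}$ and $r^{-2}$ are bounded by $C^{i+1}i!$. For $M\le1200n$, bounded $E$ and small $\eta$, Leibniz's rule therefore gives
$$N_{M-2}\big((\ell^{-2}L-E)f\big)\le CN_M(f)$$
for $f$ supported in $I$. Apply this to each factor of $F$. Bound the derivatives of $\hat\varphi_a^{-1}$ by (14) and Cauchy's estimate on $|r-r_*|\le2\eta$. This gives the stated $C^m$ bound for $f^0_{a,\Lambda}$.

**Pairing with the same family.** The operator $L$ is symmetric for $r\,dr$. So for $\Lambda'\in\Sigma_a(p)$,
$$\int f^0_{a,\Lambda}\,\hat\varphi_a\hat\psi_{\Lambda'}\,r\,dr=F(\ell^{-2}\Lambda')\int\chi\,\hat\psi_{\Lambda'}\,r\,dr .$$
This is zero if $\Lambda'\neq\Lambda$. By (14), it is at least $C^{-n}$ if $\Lambda'=\Lambda$.

**Pairing with the other family.** Let $\Lambda'=\Lambda(k,\sigma,p)$ with $k\in K_b$. The pairing equals $\int\chi\,F(\ell^{-2}L)U\,r\,dr$, where $U=\hat\varphi_b\hat\psi_{\Lambda'}/\hat\varphi_a$.

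Put $\nu=\nu_{b,\sigma}$. By (14), $U=e^{\ell\nu(r-r_*)}V$, where $V$ is holomorphic and $|V|\le C^n$ on $|r-r_*|\le2\sqrt\eta$. Conjugation by this exponential turns $\ell^{-2}L$ into $\tau_{b,\sigma}+\mathcal E$, where
$$\mathcal E=-\ell^{-2}\partial_r^2-2\nu\ell^{-1}\partial_r-(\ell r)^{-1}(\ell^{-1}\partial_r+\nu)+r^{-2}-r_*^{-2}.$$

Apply the factors of $F$ one at a time, shrinking the radius of the disc by $\sqrt\eta/(584n)$ at each step. By Cauchy's estimate, at each step $\ell^{-1}\partial_r$ has norm at most $584\sqrt\eta$ for the supremum norms. So $\mathcal E$ has norm at most $C\sqrt\eta$.

Thus $130n$ factors, with root $\tau_{b,\sigma}$, cost $C\sqrt\eta$ each. Every other factor costs at most $C$. The exponential is at most $C^n$ on $\operatorname{supp}\chi$. The pairing is therefore bounded by
$$C^n(C/\eta)^{64n}(C\sqrt\eta)^{130n}\le(C'\eta)^n .$$

**Inversion.** Divide each $f^0_{a,\Lambda}$ by its diagonal pairing. The matrix of pairings then has size at most $128n$, ones on the diagonal, and other entries bounded by $(C\eta)^n$. For small $\eta$ and large $\ell$ it has an inverse of row-sum norm at most 2. Applying that inverse gives the $f_{a,\Lambda}$. ∎

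### 3.6. The correction

By (8) and (9),
$$\lambda_k-|j|_\alpha^2=\ell^2E_a+O_q(\ell)\qquad(j\in R_a,\ k\in K). \tag{15}$$
For such a parameter $\Lambda$, (A2) gives $|\psi_\Lambda(r)|\le C_qe^{\ell\xi(\sqrt{E_a}r)}$ on $[\rho,1]$. Together with (7), this gives
$$|M_{jk}(q)|\le C_qe^{\ell d_a}\qquad(j\in R_a,\ k\in K_a). \tag{16}$$

**Changing one entry.** Let $a\ne b$, $j\in R_a$ and $k'\in K_b$. Put $p=j+k'$ and $\Lambda=\Lambda(k',-\mathbf1,p)=\lambda_{k'}-|j|_\alpha^2$. Apply Lemma 7 with this $p$ and with $r_*=r_b$, and set
$$g^{j,k'}=\frac{2^6f_{b,\Lambda}(r)\,c_p(w)}{\varphi_b(r_b)\,\psi_\Lambda(r_b)}\in\mathcal X.$$
By (11), Lemma 7, Lemma 6(3) and $e_{-j}=e_j$, **the matrix $M(g^{j,k'})$ has entry 1 at $(j,k')$, and all its other entries are zero.**

By (6), (7), (13), (15) and Lemma 6(1),
$$|\varphi_b(r_b)\psi_\Lambda(r_b)|\ge c_q\ell^{-1}\varepsilon^2e^{\ell S_b(r_b)+\ell\xi(\sqrt{E_a}r_b)}=c_q\ell^{-1}\varepsilon^2e^{\ell(d_a+c_*)}. \tag{17}$$
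Compared with (16), this gains the factor $e^{c_*\ell}$, which will make the correction small.

**Interpolation in time.** Let $\Pi_{k'}$, for $k'\in K_b$, be the Lagrange basis polynomials for the $n$ nodes $\{\lambda_{k'}:k'\in K_b\}$. By (9), all the $\lambda_k$ lie in an interval of length $C\theta\ell^2$, and $|\lambda_{k'}-\lambda_{k''}|\ge c\theta\ell|k_1'-k_1''|$. Hence
$$|\Pi_{k'}(\lambda_k)|\le\frac{(C\ell)^{n-1}}{(n-1)!}\le(C/\eta)^n\qquad(k\in K). \tag{18}$$

Define
$$g_\ell=-\sum_{a\ne b}\ \sum_{j\in R_a}\ \sum_{k\in K_a}\ \sum_{k'\in K_b}M_{jk}(q)\,\Pi_{k'}(\lambda_k)\,g^{j,k'} .$$
There are $O_q(\ell^3)$ terms. By Lemma 7 and (16)–(18), for each fixed $m$ and large $\ell$,
$$\|g_\ell\|_{C^m}\le C_{q,m}\,\ell^{m+5}(C/\eta)^{65n}e^{-c_*\ell}.$$
Now fix $\eta$ so small that all earlier conditions hold and $65\eta\log(C/\eta)<c_*$. **This choice depends only on $\rho$ and $I$.** Then $g_\ell\to0$ in $\mathcal X$.

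For the coupling $\tilde q=q+g_\ell$, we have $\mu_j=0$ if $j\notin R_1\cup R_2$. For $j\in R_a$,
$$\mu_j(t)=\sum_{k\in K_a}M_{jk}(q)\Big[e^{-\lambda_kt}-\sum_{k'\in K_b}\Pi_{k'}(\lambda_k)e^{-\lambda_{k'}t}\Big].$$
The bracket is the interpolation error for the function $\lambda\mapsto e^{-\lambda t}$. Its time derivative is the error for $\lambda\mapsto-\lambda e^{-\lambda t}$. For $0\le t\le1$ and $\lambda>0$, the $n$-th derivatives of these two functions are bounded by $1$ and $\lambda+n$. The Lagrange remainder formula gives
$$\|\mu_j\|_{C^1[0,1]}\le C_qe^{C\ell}(C\varepsilon\ell^2)^n=\exp\big(-\eta^2\ell^2+o(\ell^2)\big).$$
By Lemma 5, $\|\mathcal Bz\|$ satisfies the same bound.

Take $T_0=\eta^2/(2E_*)$. By (10), $\|y(T_0)\|\ge\exp(-\eta^2\ell^2/2-C\ell)$. This proves Proposition 3, and hence Theorem 1. ∎

## 4. Proof of Theorem 2

The case $\omega\cap\mathcal O\ne\emptyset$ is known [13]. So we may assume that $\omega$ is a ball in the connected set $\Omega\setminus\overline{\mathcal O}$.

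We use two scalar results. Let $f$ solve the Dirichlet heat equation in $\Omega$, and let $B\subset\Omega$ be a ball. There are $C>0$ and $\kappa\in(0,1)$ such that, for $0<\tau\le1$,
$$\|f(\tau)\|\le e^{C/\tau}\|f\|_{L^2((0,\tau)\times B)},\qquad \|f(\tau)\|\le e^{C/\tau}\|f(\tau)\|_{L^2(B)}^\kappa\|f(0)\|^{1-\kappa}. \tag{19}$$
The first is in [12] and the second in [6].

Let $U=(y,z)$ solve (2) with $\|U(0)\|=1$, and put $\delta=\|z\|_{L^2((0,2\tau)\times\omega)}$. Call a quantity *small* if it is at most $e^{C/\tau}\delta^\kappa$, where $C$ and $\kappa\in(0,1)$ depend only on the geometry.

**Step 1: an elliptic system.** The solution $U$ is holomorphic for $\operatorname{Re}t>0$, and bounded there for $|t|\le4$. By the two-constants theorem, $\|z(t)\|_{L^2(\omega)}$ is small for complex $|t-\tau|\le\tau/4$. For $|s|<1$, set
$$(Y,Z)(s,x)=\sum_{j\ge0}\frac{(-s^2)^j}{(2j)!}\,\partial_t^jU(\tau,x).$$
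Then $\Delta_{s,x}Y=0$ and $-\Delta_{s,x}Z=1_{\mathcal O}Y$.

By Cauchy's estimates, $\|(Y,Z)\|_{L^2}\le e^{C/\tau}$ and $Z$ is small in $L^2((-1,1)\times\omega)$. The three-ball inequality for harmonic functions then makes $Z$ small on each fixed compact subset of $(-1,1)\times(\Omega\setminus\overline{\mathcal O})$.

**Step 2: continuation through two faces.** Put the origin at $s=0$ and at a point in the relative interior of a codimension-two face of $\mathcal O$. Use orthonormal coordinates $(x_1,x_2,w)$, where $w$ includes $s$, and let $\zeta=x_1+ix_2$. Near the origin the coupling region is a wedge
$$W=\{0<\arg\zeta<\vartheta_0\},\qquad 0<\vartheta_0<\pi.$$
Its faces lie in the hyperplanes $H_i=\{\bar\zeta=\sigma_i\zeta\}$, where $\sigma_1=1$ and $\sigma_2=\sigma:=e^{-2i\vartheta_0}\ne1$.

By the linear Cauchy–Kovalevskaya theorem, there are $Z_1,Z_2$ with
$$-\Delta Z_i=Y,\qquad Z_i=\nabla Z_i=0\ \text{ on }H_i.$$
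They are holomorphic and bounded by $e^{C/\tau}$ in a fixed complex neighbourhood of a small ball $B_0$ about the origin.

The function $Z-1_WZ_i$ is harmonic in $B_0$ minus the other closed face, which is a connected set. Outside $W$ it equals $Z$. So it is small on a fixed ball inside $W$. Hence $\Phi=Z_2-Z_1$ is small on that ball. Since $\Phi$ is harmonic in all of $B_0$, it is small in a fixed complex neighbourhood of the origin.

Let $\|\cdot\|_1$ denote the sum of the moduli of the Taylor coefficients in $(\zeta,\bar\zeta,w)$. Make a fixed dilation, and multiply the $Z_i$ by a fixed constant. Then $\|Y\|_1\le e^{C/\tau}$, $\|\Phi\|_1$ is small, and
$$\partial\bar\partial Y=-\tfrac14\Delta_wY,\qquad\partial\bar\partial Z_i=Y-\tfrac14\Delta_wZ_i. \tag{20}$$

**Step 3: recovering $Y$ from $\Phi$.** For a polynomial $f$, let $\mathcal R_if$ be the unique polynomial that solves $\partial\bar\partial\,\mathcal R_if=f$ and vanishes to second order on $H_i$. With $w$ as a parameter,
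$$\mathcal R_i(\zeta^a\bar\zeta^b)=\frac{\zeta^{a+1}\bar\zeta^{b+1}}{(a+1)(b+1)}-\frac{\sigma_i^{b+1}\zeta^{a+b+2}}{(b+1)(a+b+2)}-\frac{\bar\sigma_i^{\,a+1}\bar\zeta^{a+b+2}}{(a+1)(a+b+2)}.$$
In particular $\|\mathcal R_if\|_1\le2\|f\|_1$. For $k\ge1$,
$$(\mathcal R_2-\mathcal R_1)(A\zeta^k+B\bar\zeta^k)=\frac{(1-\sigma)(A+m_kB)\,\zeta^{k+2}+(1-\bar\sigma)(B+\bar m_kA)\,\bar\zeta^{k+2}}{k+2},$$
where $m_k=(1+\sigma+\dots+\sigma^k)/(k+1)$. We have $\sup_{k\ge1}|m_k|<1$, and $(\mathcal R_2-\mathcal R_1)1\ne0$. So if $f$ has degree at most $j$ and contains no monomial divisible by $\zeta\bar\zeta$, then
$$\|f\|_1\le C(j+2)\|(\mathcal R_2-\mathcal R_1)f\|_1. \tag{21}$$

Give $\zeta$ and $\bar\zeta$ weight 2, and each coordinate of $w$ weight 1. Let $Y_j$, $Z_{i,j}$ and $\Phi_j$ be the parts of weight $j$. Then $Z_{i,j}=0$ for $j<4$, and (20) gives
$$\partial\bar\partial Y_j=-\tfrac14\Delta_wY_{j-2},\qquad Z_{i,j+4}=\mathcal R_i\big(Y_j-\tfrac14\Delta_wZ_{i,j+2}\big).$$
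Put $a_j=\sum_{l\le j}\big(\|Y_l\|_1+\|Z_{1,l+4}\|_1+\|Z_{2,l+4}\|_1\big)$ and $a_{-1}=0$.

The first equation bounds the part of $Y_j$ divisible by $\zeta\bar\zeta$ by $j^2a_{j-1}$. By the second, $\mathcal R_2-\mathcal R_1$ maps the rest of $Y_j$ to $\Phi_{j+4}$, up to an error of norm at most $C(j+2)^2a_{j-1}$. So (21) gives
$$a_j\le C(j+2)^3(a_{j-1}+\|\Phi\|_1),\qquad\text{hence}\qquad a_j\le e^{Cj\log j}\|\Phi\|_1\quad(j\ge2).$$
On the polydisc of radius $1/4$, the terms of weight greater than $j$ contribute at most $2^{-j}\|Y\|_1$. On that polydisc, therefore,
$$|Y|\le e^{C/\tau}\big(e^{Cj\log j}\delta^\kappa+2^{-j}\big).$$

**Step 4: observability.** Since $Y(0,\cdot)=y(\tau)$, the second inequality in (19) and Young's inequality give, for every integer $m\ge2$,
$$\|y(\tau)\|\le e^{C/\tau}\big(e^{Cm\log m}\delta+e^{-m}\big).$$
The first inequality in (19) and Duhamel's formula on $(\tau,2\tau)$ give $\|z(2\tau)\|\le e^{C/\tau}(\delta+\|y(\tau)\|)$. By homogeneity, every solution satisfies
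$$\|U(2\tau)\|\le e^{C/\tau}\big(e^{Cm\log m}\|z\|_{L^2((0,2\tau)\times\omega)}+e^{-m}\|U(0)\|\big). \tag{22}$$

We finish with a telescoping argument in the style of Miller [16]. Let $T\le1$. Put $\tau_i=T/(4i^2)$, $t_1=T$ and $t_{i+1}=t_i-2\tau_i$, so that all $t_i>0$. Apply (22) on $(t_{i+1},t_i)$ with $m=2i^3$:
$$\|U(t_i)\|\le A_i\|z\|_{L^2((0,T)\times\omega)}+B_i\|U(t_{i+1})\|,$$
where $A_i=e^{C_Ti^3\log(2i)}$ and $B_i=e^{C_Ti^2-2i^3}$.

We have $B_1\cdots B_{i-1}\le C_T'e^{-i^4/4}$, so $\sum_iA_iB_1\cdots B_{i-1}<\infty$. The norms $\|U(t_i)\|$ are bounded. Iterating the inequality gives (3), which proves Theorem 2. ∎
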